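\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\hf}{\widehat{f}}

\begin{document}
\title[Periodic orbits without transverse foliations]{Counting periodic orbits of annulus homeomorphisms without transverse foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang and Yan proved that an area preserving annulus homeomorphism which is isotopic to the identity and has a periodic point has at least quadratically many periodic orbits, and they estimated the number of orbits of each period. We give an elementary proof of their full theorem. The transverse foliation of the earlier proofs is replaced by one translation arc and one hyperbolic geodesic. Franks' theorem on infinitely many periodic points is a consequence of the argument, not an ingredient.
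\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e--Birkhoff theorem produces periodic orbits of an area preserving annulus map from a twist condition. Neumann \cite{Neumann} counted these orbits by counting the fractions in the twist interval. Franks \cite{Franks92,Franks96} discovered that a single periodic point forces infinitely many, even when no twist is assumed. On the sphere, a nontrivial area and orientation preserving map with three fixed points has unbounded periods. This is due to Franks and Handel \cite{FH} for diffeomorphisms and to Le Calvez \cite{LC06} for homeomorphisms; see \cite{BH} for the resulting quadratic growth in the smooth case. The subject of this article is the quantitative form of Franks' theorem obtained by Liu, Wang and Yan \cite{LWY}.

\subsection{The growth of the number of periodic orbits}

Let $\mathbb{A}$ be the open or the closed annulus. By a \emph{finite area} we mean a finite Borel measure that is positive on nonempty open sets. A point is \emph{$n$ prime-periodic} if its least period is $n$. Among the periodic orbits of a homeomorphism $f$ that lie in the interior of $\mathbb{A}$, let $N_{=n}$ count those of prime-period $n$, let $N_{\le n}$ count those of prime-period at most $n$, and let $N_{\le n,n_0\nmid}$ count those whose prime-period is at most $n$ and coprime to $n_0$. These numbers may be infinite.

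\begin{theorem}[{\cite[Theorem 1]{LWY}}]\label{thm:main}
Suppose that a homeomorphism $f$ of $\mathbb{A}$ is isotopic to the identity, leaves a finite area invariant, and has a $k$ prime-periodic point, $k\ge1$. Then:
\begin{itemize}
\item[i)] $\liminf\limits_{n\to\infty}N_{\le n}/n^2>0$;
\item[ii)] $\liminf\limits_{n\to\infty}N_{\le n,n_0\nmid}/n^2>0$ for every integer $n_0\ge1$ coprime to $k$;
\item[iii)] $\liminf\limits_{n\to\infty}N_{=kn}\,\dfrac{\log\log n}{n}>0$, provided that $f^k\ne\Id$.
\end{itemize}
\end{theorem}

In \cite{LWY} the number $n_0$ is prime and the area has no atoms. Neither restriction is needed below.

\subsection{Earlier proofs and the present one}

The difficulty is to find a twist, possibly in a different annulus. The proof in \cite{LWY} uses Le Calvez's equivariant foliation theorem \cite{LC05}, the existence of maximal isotopies \cite{BCLR}, a theorem on prime ends rotation numbers \cite{KLN}, and a generalized Poincar\'e--Birkhoff theorem. The shortest argument we know is Albach's \cite[Section 2]{Albach}, for which he acknowledges the help of Le Calvez. It gives quadratic growth, but it rests on the foliation theorem and on Franks' theorem itself. It also reduces at once to a finite fixed point set, so it does not give iii).

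We use none of these theorems. From surface dynamics we quote only Franks' lemma on free disks and a two-page result of Brown and Kister, both stated in Section \ref{ss:disks}. Everything else that we quote is textbook material. The new step is Lemma \ref{lem:positive}. The past and the future of a translation arc are disjoint connected subsets of the hyperbolic plane, and a geodesic spanning the future can serve as a leaf of the foliation. Closed geodesics of returning orbits cross it in one direction only, and on the sphere this yields two fixed points around which all these orbits turn positively.

Several ideas are borrowed. Pasts and futures of free sets come from the theory of brick decompositions \cite{Sauzet,LC05}. That a crossing of two trajectories lets one pass from the first to the second is the principle of forcing theory \cite{LCT}, of which we prove a rudimentary case. Hyperbolic geodesics were brought into Brouwer theory by Handel \cite{Handel}, and winding numbers of loops on the sphere are used in a similar way in \cite{LC05}. Lemma \ref{lem:lift} is a weak form of results of Jaulent \cite{Jaulent} and of B\'eguin, Crovisier and Le Roux \cite{BCLR}; the idea of testing finite subsets is from \cite{BCLR}. Lemma \ref{lem:sign} is Franks' argument with returning disks \cite{Franks88}, and the final count follows \cite{Neumann,LWY}. We include proofs of all these lemmas.

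\subsection{Organization of the paper}

Section 2 collects standard tools. Section 3 constructs the twist and deduces Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Euler's phi function}

We use the classical bound
\begin{equation}\label{eq:phi}
\liminf_{n\to\infty}\varphi(n)\frac{\log\log n}{n}>0
\end{equation}
(see \cite[Section 18.4]{HW}), and the inequality $\varphi(mn)\ge\varphi(n)$.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[i)] For large $n$, an interval $J$ of length $|J|>0$ contains at least $|J|\varphi(n)/2$ irreducible fractions with denominator $n$.
\item[ii)] Given $n_0\ge1$, there is $\kappa>0$ such that, for large $x$, the sum of $\varphi(j)$ over the integers $j\in(x/2,x]$ coprime to $n_0$ is at least $\kappa x^2$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By inclusion-exclusion, the number of these fractions differs from $|J|\varphi(n)$ by at most the number of divisors of $n$. This is at most $2\sqrt n$, which is $o(\varphi(n))$.

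ii) Let $E$ be the set of $j\in(x/2,x]$ with $j\equiv1\pmod{n_0}$. It has $m\sim x/(2n_0)$ elements, and a prime $p$ divides at most $m/p+1$ of them. Since $\varphi(j)/j\ge1-\sum_{p\mid j}1/p$,
\[
\sum_{j\in E}\varphi(j)\ge\frac x2\Big(m-\sum_{p\le x}\big(\frac m{p^2}+\frac1p\big)\Big)\ge\frac x2\Big(\frac m3-\log x\Big).\qedhere
\]
\end{proof}

\subsection{Free disks and rotation numbers}\label{ss:disks}

A set $D$ is \emph{free} for a map $h$ if $h(D)\cap D=\emptyset$. These are the two results that we quote.

\begin{theorem}[Franks' lemma {\cite[Proposition 1.3]{Franks88}}]\label{thm:franks}
Let $h$ be an orientation preserving homeomorphism of the plane. Suppose that $D_1,\dots,D_m=D_0$, $m\ge1$, are pairwise disjoint free open disks, and that for each $i$ there is $n_i\ge1$ with $h^{n_i}(D_{i-1})\cap D_i\ne\emptyset$. Then $h$ has a fixed point.
\end{theorem}

\begin{theorem}[Brown--Kister \cite{BK}]\label{thm:BK}
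An orientation preserving homeomorphism $f$ of $\Sp$ leaves each component of $\Sp\setminus\Fix(f)$ invariant.
\end{theorem}

Let $h$ be a homeomorphism of the plane that commutes with a group $G$ of deck transformations. The \emph{returns} of a set $D$ are the elements of
\[
R(h,D)=\{T\in G: h^n(D)\cap TD\ne\emptyset\text{ for some }n\ge1\}.
\]

\begin{lemma}\label{lem:semigroup}
Suppose that $h$ preserves the orientation and has no fixed point. Let $D$ be path connected, free, and disjoint from $TD$ for all $T\in G\setminus\{1\}$. Then the semigroup generated by $R(h,D)$ does not contain $1$.
\end{lemma}

\begin{proof}
Otherwise write $T_1\cdots T_m=1$ with $T_i\in R(h,D)$ and $m\ge1$ minimal. The sets $D_i=T_1\cdots T_iD$, $1\le i\le m$, are free, and pairwise disjoint by minimality. With indices modulo $m$, there are $x_{i-1}\in D_{i-1}$ and $n_i\ge1$ such that $h^{n_i}(x_{i-1})\in D_i$. Join $h^{n_i}(x_{i-1})$ to $x_i$ by an arc in $D_i$, possibly reduced to a point. Thin disk neighborhoods of these arcs contradict Theorem \ref{thm:franks}.
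\end{proof}

For the open annulus, we write $\tau$ for a generator of the deck group. Let $f$ be isotopic to the identity, with a lift $\hf$. If $\hf^m(\widehat z)=\tau^r\widehat z$ with $m\geq 1$, the periodic point $z$ below $\widehat z$ has \emph{rotation number} $r/m$. So the reduced denominator of the rotation number divides the prime-period. In particular, if $p/q$ is irreducible, a fixed point of $\tau^{-p}\hf^q$ projects to a $q$ prime-periodic point with rotation number $p/q$.

\begin{lemma}\label{lem:sign}
Let $g$ be a homeomorphism of the open annulus, isotopic to the identity and preserving a finite area, and let $h$ be a lift of $g$ without fixed points. Consider all open disks of the annulus whose lifts $\widehat V$ are free for $h$. Then the integers $j$ such that $\tau^j$ belongs to some $R(h,\widehat V)$ are all positive or all negative.
\end{lemma}

\begin{proof}
Each $R(h,\widehat V)$ is nonempty by Poincar\'e recurrence, and does not depend on the lift $\widehat V$. By Lemma \ref{lem:semigroup}, its exponents are nonzero and have a common sign. Two disks that meet contain a third, so they have the same sign. The disks cover the annulus, which is connected.
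\end{proof}

\begin{corollary}\label{cor:PB}
Let $f$ be a homeomorphism of the open annulus, isotopic to the identity and preserving a finite area. If $f$ has periodic points with rotation numbers $\rho_1\le\rho_2$, then every irreducible $p/q\in[\rho_1,\rho_2]$ is the rotation number of a $q$ prime-periodic point.
\end{corollary}

\begin{proof}
Put $h=\tau^{-p}\hf^q$. If $\hf^m(\widehat z)=\tau^r\widehat z$, then $h^m(\widehat z)=\tau^{rq-pm}\widehat z$. So small disks around the two given points have returns with exponents $\le0$ and $\ge0$ respectively. By Lemma \ref{lem:sign}, $h$ has a fixed point.
\end{proof}

\subsection{Finite unlinked sets}

Let $f$ be an orientation preserving homeomorphism of $\Sp$. A finite set $F\subset\Fix(f)$ is \emph{unlinked} if there is an isotopy from $\Id$ to $f$ that fixes $F$ pointwise. Suppose that $F$ is unlinked and $\sharp F\ge3$. For $z\notin F$, let $I_F(z)$ be the path from $z$ to $f(z)$ traced by the isotopy, up to homotopy in $\Sp\setminus F$. It does not depend on the isotopy, because $\pi_1(\Sp\setminus F)$ has trivial center. Hence $I_{F'}(z)$ represents $I_F(z)$ if $F'\supset F$ is unlinked and $z\notin F'$. For any path $\sigma$ from $z$ to $y$ in $\Sp\setminus F$,
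\begin{equation}\label{eq:traj}
I_F(y)\simeq\sigma^{-1}\cdot I_F(z)\cdot f(\sigma).
\end{equation}
We need two standard facts \cite[Proposition 2.3 and Theorem 4.6]{FM}. Any three fixed points form an unlinked set. For a fixed point $p\notin F$, the set $F\cup\{p\}$ is unlinked if and only if the loop $I_F(p)$ is contractible in $\Sp\setminus F$; this is the Birman exact sequence.

\subsection{Closed geodesics in a planar domain}\label{ss:hyp}

Let $U\subset\Sp$ be a connected open set that omits at least three points, $\pi:\widetilde U\to U$ its universal covering, and $G$ the deck group. Enlarging each isolated point of $\Sp\setminus U$ to a small closed disk gives a domain diffeomorphic to $U$ whose Poincar\'e metric has no cusps. We transport this metric to $U$. Then $\widetilde U$ is the hyperbolic plane, and every $T\in G\setminus\{1\}$ is a translation along an axis $\ell_T$, oriented from its repelling point $T^-$ to its attracting point $T^+$ on the circle at infinity. A fundamental segment of $\ell_T$ projects to a closed geodesic $\gamma_T$, whose lifts are the $S\ell_T$, $S\in G$.

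Since $G$ is discrete and torsion free, two axes with a common endpoint coincide, and the stabilizer of an axis is an infinite cyclic group of translations along it. In particular $S(T^+)\ne T^-$ for all $S\in G$. As $n\to+\infty$,
\begin{gather}
(ST^n)^+\to S(T^+),\label{eq:lim1}\\
(S^nT^n)^+\to S^+\quad\text{and}\quad(S^nT^n)^-\to T^-\qquad\text{if }S,T\neq1,\ S^+\ne T^-.\label{eq:lim2}
\end{gather}
Indeed, any small arc around the stated limit is eventually mapped into itself by the element in question, or by its inverse in the last case.

A closed geodesic $\gamma$ has a \emph{winding number function} $w_\gamma:\Sp\setminus\gamma\to\mathbb{Z}$, defined up to a constant. It is locally constant, takes finitely many values, and increases by one each time a strand of $\gamma$ is crossed from right to left. For $a,b\in\partial U$ put
\[
\delta_{a,b}(T)=w_{\gamma_T}(a)-w_{\gamma_T}(b),\qquad\delta_{a,b}(1)=0.
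\]
For fixed $T$ this is locally constant in $(a,b)$. For $a\ne b$, the map $\delta_{a,b}$ is the homomorphism $G\to\pi_1(\Sp\setminus\{a,b\})\cong\mathbb{Z}$ induced by inclusion, and $\delta_{a,a}=0$.

\section{Proof of the main theorem}

Theorem \ref{thm:main} will be deduced from the following twist property. It could also be read off from a transverse foliation; our purpose is to prove it directly.

\begin{theorem}\label{thm:twist}
Let $f\ne\Id$ be an orientation preserving homeomorphism of $\Sp$ that preserves a finite area and has at least three fixed points. Then there are distinct fixed points $a,b,c$ and an open disk $V\subset\Sp\setminus\{a,b\}$ with the following property. Let $\hf$ be the lift of $f$ to the universal cover of $\Sp\setminus\{a,b\}$ that fixes the lifts of $c$, and let $\widehat V$ be a lift of $V$. For a suitable generator $\tau$ of the deck group,
\[
R(\hf,\widehat V)\subset\{\tau^j:j\ge1\}.
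\]
\end{theorem}

The plan is as follows. We remove fixed points until $f$ has a lift without fixed points that commutes with the deck group (Lemma \ref{lem:lift}). We then take a free set that touches its image. Its returns generate a semigroup $P$, and its past and future are connected (Lemma \ref{lem:future}). This connectedness forces some $\delta_{a,b}$ to be positive on $P$ (Lemma \ref{lem:positive}).

Until Theorem \ref{thm:twist} is proved, $f$ satisfies its hypotheses.

\begin{lemma}\label{lem:lift}
There are a closed set $X\subset\Fix(f)$ with $\sharp X\ge3$, all of whose finite subsets are unlinked, an invariant component $U$ of $\Sp\setminus X$ with $f|_U\ne\Id$, and a lift $\tf$ of $f|_U$ to $\widetilde U$ such that:
\begin{itemize}
\item[i)] every path from a point $\widetilde y$ to $\tf(\widetilde y)$ projects to a representative of $I_F(\pi(\widetilde y))$, for each finite $F\subset X$ with $\sharp F\ge3$;
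\item[ii)] $\tf$ commutes with $G$ and has no fixed point.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_0$ be a component of $\Sp\setminus\Fix(f)$. It is invariant by Theorem \ref{thm:BK}. A small free disk in $U_0$ meets one of its forward iterates, so $U_0$ is not a plane, by Theorem \ref{thm:franks}. Hence $U_0$ contains a simple closed curve $C$ with fixed points on both sides. Choose three fixed points, not all on the same side. By Zorn's lemma they lie in a set $X\subset\Fix(f)$ that is maximal among the sets all of whose finite subsets are unlinked. Below, $F$ denotes a finite subset of $X$ with $\sharp F\geq3$. Maximality gives:
\begin{itemize}
\item[$(*)$] if $p\in\Fix(f)\setminus X$, then some $I_F(p)$ is not contractible in $\Sp\setminus F$.
\end{itemize}
If $p\in\overline X\setminus X$, then each $I_F(p)$ is freely homotopic to $I_F(x)$ for a nearby $x\in X\setminus F$, and so is contractible. This contradicts $(*)$, so $X$ is closed. Let $U$ be the component of $\Sp\setminus X$ that contains $U_0$. It is invariant because $U_0$ is.

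Every compact subset of $U$ lies in a compact connected subsurface $\Sigma\subset U$. After filling in the complementary disks that miss $X$, we may assume that each complementary disk of $\Sigma$ meets $X$. Call $F$ \emph{large} if it meets all these disks. By van Kampen's theorem, $\pi_1(\Sigma)$ is then a free factor of $\pi_1(\Sp\setminus F)$. In particular, two paths in $U$ that are homotopic in every $\Sp\setminus F$ are homotopic in $U$.

Take $z\in C$, a subsurface $\Sigma\supset C\cup f(C)$ as above, and a large $F$. By \eqref{eq:traj}, $C\simeq I_F(z)\cdot f(C)\cdot I_F(z)^{-1}$. So $I_F(z)$, closed up by a path in $\Sigma$, conjugates a nontrivial element of $\pi_1(\Sigma,z)$ into $\pi_1(\Sigma,z)$. In a free product, only the elements of a factor can conjugate a nontrivial element of that factor into it. Hence $I_F(z)$ is represented by a path $\eta$ in $\Sigma$, unique up to homotopy in $\Sigma$. By uniqueness, enlarging $F$ does not change $\eta$. Thus $\eta$ represents $I_F(z)$ for every $F$.

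Let $\tf$ be the lift that sends the initial point of some lift of $\eta$ to its final point. Then i) follows from \eqref{eq:traj}. By i), the homotopy class in $U$ of the projection of a path from $\widetilde y$ to $\tf(\widetilde y)$ depends only on $\pi(\widetilde y)$. This says that $\tf$ commutes with $G$. By i) and $(*)$, $\tf$ has no fixed point.
\end{proof}

\begin{lemma}\label{lem:future}
There are an open disk $B\subset\widetilde U$ on which $\pi$ is injective, a nonempty semigroup $P\subset G\setminus\{1\}$ containing $R(\tf,B)$, and nonempty path connected sets $A^+,A^-\subset\widetilde U$ such that:
\begin{itemize}
\item[i)] $TA^+\subset A^+$ and $T^{-1}A^-\subset A^-$ for all $T\in P$;
\item[ii)] if $S\in G$ and $A^+\cap SA^-\ne\emptyset$, then $S\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
On a surface, any path with distinct endpoints is homotopic, with endpoints fixed, to a simple arc. (Take a short arc from the first endpoint, and drag its free end along the path by an ambient isotopy that fixes the first endpoint.) Since $f|_U\neq\Id$, there is therefore an arc $\beta:[0,1]\to\widetilde U$ with $\tf(\beta(0))=\beta(1)$ on which $\pi$ is injective. Among the pairs $(s,t)$ with $\tf(\beta(s))=\beta(t)$, take one that minimizes $|s-t|$. Let $\alpha$ be the subarc between $x=\beta(s)$ and $\tf(x)\neq x$. If a point and its image both lie on $\alpha$, they are its two endpoints. So, for a small open disk $B$ around an interior point of $\alpha$, the set
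\[
D=(\alpha\setminus\{\tf(x)\})\cup B
\]
is free and path connected, and $\pi$ is injective on it. Moreover $D\cup\tf(D)$ is path connected, since it contains $\alpha$.

Let $P$ be the semigroup generated by $R=R(\tf,D)$. It is nonempty by Poincar\'e recurrence in $\pi(B)$, and $1\notin P$ by Lemma \ref{lem:semigroup}. Put
\[
E^+=\bigcup_{n\ge0}\tf^n(D),\qquad E^-=\bigcup_{n\ge1}\tf^{-n}(D),\qquad A^\pm=\bigcup_{T\in P\cup\{1\}}T^{\pm1}E^\pm.
\]
The sets $E^\pm$ are path connected, and $E^\pm$ meets $T^{\pm1}E^\pm$ for each $T\in R$. So $A^\pm$ are path connected. Property i) is clear. For ii), suppose that $T_1\tf^n(D)$ meets $ST_2^{-1}\tf^{-m}(D)$, where $T_1,T_2\in P\cup\{1\}$, $n\ge0$ and $m\ge1$. Then $T_1^{-1}ST_2^{-1}\in R$, and so $S\in P$.
\end{proof}

The next lemma uses nothing about $f$ beyond the properties of $P$ and $A^\pm$.

\begin{lemma}\label{lem:positive}
There are $a,b\in\partial U$ such that $\delta_{a,b}(T)\ge1$ for all $T\in P$.
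\end{lemma}

\begin{proof}
For $T\in P$, join a point of $A^+$ to its image under $T$ by a path in $A^+$. The translates of this path by the powers of $T$ form a path $\Gamma_T^+$ from $T^-$ to $T^+$. It lies in $\bigcup_{j\in\mathbb{Z}}T^jA^+$, and its forward half lies in $A^+$. In the same way we get a path $\Gamma_T^-$ from $T^-$ to $T^+$ in $\bigcup_{j\in\mathbb{Z}}T^jA^-$, whose backward half lies in $A^-$. We will use repeatedly that two paths in $\widetilde U$ meet if the endpoints at infinity of one separate those of the other.

Suppose first that all the elements of $P$ have the same axis $\ell$, and take $T\in P$. If a translate $S\ell$ crosses $\ell$, then $\Gamma_T^+$ meets $S\Gamma_T^-$. By Lemma \ref{lem:future} ii), some $T^{-i}ST^j$ lies in $P$, so $S\ell=\ell$, which is absurd. Thus $\pi(\ell)$ is a simple closed geodesic, and each of its two sides contains a point of $\partial U$. Since $1\notin P$, the elements of $P$ all translate $\ell$ in the same direction. We take $a$ on the left and $b$ on the right.

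From now on, the elements of $P$ have at least two different axes.

\smallskip
\emph{Step 1: two arcs at infinity.} Let $L^\pm=\{T^\pm:T\in P\}$. Each of these sets has at least two points. They are disjoint, because $S^+=T^-$ would give $S^iT^j=1$ for some $i,j\ge1$. Any two points of $L^+$ are joined by a path in $A^+$, and any two points of $L^-$ by a path in $A^-$. As $1\notin P$, we have $A^+\cap A^-=\emptyset$. So no pair in $L^+$ separates a pair in $L^-$. Therefore there are closed arcs $J^+\supset L^+$ and $J^-\supset L^-$ of the circle at infinity, with disjoint interiors, such that the endpoints of $J^\pm$ lie in the closure of $L^\pm$. Let $\lambda$ be the geodesic joining the endpoints of $J^+$.

Call $W\in P$ \emph{inner} if $W^+$ is interior to $J^+$ and $W^-$ is interior to $J^-$. The axis of an inner element crosses $\lambda$. There are many inner elements. Given $T\in P$, choose $S\in P$ with a different axis. The elements
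\begin{equation}\label{eq:conj}
T^iST^{N-i},\qquad 0\le i\le N,
\end{equation}
of $P$ are conjugate to each other. Their axes $T^i\ell_{ST^N}$ are distinct, because $\ell_{ST^N}\neq\ell_T$, and so have no endpoint in common. As $J^+$ and $J^-$ have at most four endpoints in all, at least $N-3$ of the elements \eqref{eq:conj} are inner.

\smallskip
\emph{Step 2: $\lambda$ is crossed in one direction only.} Let $T\in P$, and let $S\ell_T$, $S\in G$, be a lift of $\gamma_T$ that crosses $\lambda$. Its endpoints separate those of $J^+$, hence they separate two points of $L^+$. So $S\Gamma_T^-$ meets $A^+$. By Lemma \ref{lem:future} ii), $ST^j\in P$ for some $j\in\mathbb{Z}$, and then for all larger $j$. By \eqref{eq:lim1}, the forward endpoint $S(T^+)$ of the lift lies in $J^+$. We can therefore orient $\lambda$ so that, for all $T\in P$, it passes from right to left through every lift of $\gamma_T$ that it crosses.

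Note that $\pi(\lambda)$ is not a closed geodesic. Otherwise it would have nonzero algebraic intersection number with $\gamma_W$ for inner $W$, which is impossible on the sphere. So $\lambda$ is not a lift of any $\gamma_T$. For $T\in P$, the function $w_{\gamma_T}\circ\pi$ is nondecreasing along $\lambda$, and gains at least one for each lift crossed. Since this function is bounded, $\lambda$ meets only a finite number $\nu(T)$ of lifts of $\gamma_T$.

\smallskip
\emph{Step 3: there are $a,b\in\partial U$ with $\delta_{a,b}(W)\ge\nu(W)$ for all inner $W$.} Each inequality defines a closed subset of the compact space $\partial U\times\partial U$. So it is enough to treat finitely many inner elements $W_1,\dots,W_m$.

Orient the circle at infinity. The axis of each $W_i$ separates the initial point of $J^+$ from the initial point of $J^-$. Choose $S,T\in P$ with $S^+$ close to the first point and $T^-$ close to the second. By \eqref{eq:lim2}, for large $n$ the axis of $W_0=S^nT^n\in P$ crosses the axes of $W_1,\dots,W_m$. Hence
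\[
Z=\gamma_{W_0}\cup\gamma_{W_1}\cup\dots\cup\gamma_{W_m}
\]
is a connected finite graph, and the components of $\Sp\setminus Z$ are disks.

By Step 2, a terminal ray of $\pi(\lambda)$ lies in one such component $\Omega$. If $\Omega$ were contained in $U$, it would be the interior of a simply connected geodesic polygon in $U$. Its lifts to $\widetilde U$ would then be bounded, and could not contain a geodesic ray. So $\Omega$ contains a point $a\in\partial U$. Likewise, the component containing an initial ray of $\pi(\lambda)$ contains a point $b\in\partial U$. Thus $\delta_{a,b}(W_i)$ is the total increase of $w_{\gamma_{W_i}}\circ\pi$ along $\lambda$, which is at least $\nu(W_i)$.

\smallskip
\emph{Step 4: conclusion.} Let $T\in P$ and $N\ge4$, and let $W$ be one of the inner elements in \eqref{eq:conj}. The axes of all the inner elements in \eqref{eq:conj} are lifts of $\gamma_W$ that cross $\lambda$. Hence
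\[
N\delta_{a,b}(T)+\delta_{a,b}(S)=\delta_{a,b}(W)\ge\nu(W)\ge N-3.
\]
Letting $N\to\infty$ gives $\delta_{a,b}(T)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Take $a,b\in\partial U\subset X$ from Lemma \ref{lem:positive}. They are distinct because $\delta_{a,b}\ne0$. Choose $c\in X\setminus\{a,b\}$. The lift $\hf$ is the one obtained by lifting an isotopy that fixes $F=\{a,b,c\}$. The inclusion $U\subset\Sp\setminus\{a,b\}$ lifts to a map $\iota$ between the universal covers. For the appropriate generator $\tau$ we have $\iota\circ T=\tau^{\delta_{a,b}(T)}\circ\iota$ for all $T\in G$, and $\iota\circ\tf=\hf\circ\iota$ by Lemma \ref{lem:lift} i). Put $V=\pi(B)$ and $\widehat V=\iota(B)$. Every return of $\widehat V$ is then of the form $\tau^{\delta_{a,b}(T)}$ with $T\in R(\tf,B)\subset P$.
\end{proof}

\begin{corollary}\label{cor:sphere}
Under the hypotheses of Theorem \ref{thm:twist}, there is $\rho>0$ such that $f$ has at least $\rho\varphi(n)/2$ orbits of prime-period $n$ for all large $n$.
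\end{corollary}

\begin{proof}
By the theorems of Poincar\'e and Birkhoff on recurrence and time averages, some $z\in V$ is positively recurrent under every positive power of $f$ and visits $V$ with a frequency $\rho>0$. Let $p/q\in(0,\rho)$ be irreducible, and suppose that $h=\tau^{-p}\hf^q$ has no fixed point.

A small disk around $c$ has the return $\tau^{-p}$ under $h$. Now let $V'\subset V$ be a small disk around $z$, and let $\widehat z\in\widehat V'\subset\widehat V$ be lifts. For some large $n$ we have $f^{qn}(z)\in V'$, and the orbit of $z$ returns to $V$ more than $pn$ times up to time $qn$. By Theorem \ref{thm:twist}, each return advances the lifted orbit by a positive power of $\tau$. So $h^n(\widehat z)\in\tau^j\widehat V'$ with $j>0$. This contradicts Lemma \ref{lem:sign}.

Thus each irreducible $p/q\in(0,\rho)$ is the rotation number of a $q$ prime-periodic orbit in $\Sp\setminus\{a,b\}$. Different fractions give different orbits, and Lemma \ref{lem:count} i) applies.
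\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f^k=\Id$, there are infinitely many interior orbits with prime-period dividing $k$. Then i) and ii) hold, and iii) is vacuous. Suppose that $f^k\ne\Id$. We claim that there is $\varepsilon>0$ such that
\begin{equation}\label{eq:goal}
N_{=kn}\ge\varepsilon\varphi(n)\qquad\text{for all large }n.
\end{equation}

We may assume that $\mathbb{A}$ is open. Indeed, if $\mathbb{A}$ is closed and the given periodic point is interior, we restrict $f$ to the interior. If the point lies on a boundary circle, we glue two copies of $f$ along this circle and delete the two other circles. The resulting map of the open annulus satisfies the same hypotheses. All periodic points on the gluing circle have prime-period $k$, so this operation exactly doubles $N_{=kn}$ for $n\ge2$.

If $f$ has two periodic points with different rotation numbers, then \eqref{eq:goal} follows from Corollary \ref{cor:PB}, Lemma \ref{lem:count} i) and $\varphi(kn)\ge\varphi(n)$.

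Otherwise all periodic points have the same rotation number $r/d$, written irreducibly. Then $d$ divides all the prime-periods. In particular $d\mid k$, so $f^d\ne\Id$. By Corollary \ref{cor:PB} with $\rho_1=\rho_2$, the map $f^d$ has a fixed point. Adding the two ends of $\mathbb{A}$ turns $f^d$ into a homeomorphism of $\Sp$ with at least three fixed points. By Corollary \ref{cor:sphere}, for large $m$ it has at least $\rho\varphi(m)/2$ orbits of prime-period $m$, and these lie in $\mathbb{A}$. Their points have prime-period $dm$ under $f$, since that period is a multiple of $d$. Each such orbit of $f$ splits into $d$ orbits of $f^d$, so $N_{=dm}\ge\rho\varphi(m)/(2d)$. Taking $m=(k/d)n$ gives \eqref{eq:goal}.

Assertion iii) follows from \eqref{eq:goal} and \eqref{eq:phi}. If $j$ and $k$ are coprime to $n_0$, so is $kj$. Summing \eqref{eq:goal} and using Lemma \ref{lem:count} ii) with $x=n/k$, we obtain for large $n$
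\[
N_{\le n,n_0\nmid}\ \ge\sum_{\substack{x/2<j\le x\\ \gcd(j,n_0)=1}}N_{=kj}\ \ge\ \frac{\varepsilon\kappa}{k^2}\,n^2.
\]
This is ii), and i) is the case $n_0=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albach}
B. Albach.
\newblock Quadratic growth of geodesics on the two-sphere.
\newblock arXiv:2508.00147, 2025.

\bibitem{BCLR}
F. B\'eguin, S. Crovisier, and F. Le Roux.
\newblock Fixed point sets of isotopies on surfaces.
\newblock {\em J. Eur. Math. Soc.}, 22(6):1971--2046, 2020.

\bibitem{BH}
B. Bramham and H. Hofer.
\newblock First steps towards a symplectic dynamics.
\newblock arXiv:1102.3723, 2011.

\bibitem{BK}
M. Brown and J. M. Kister.
\newblock Invariance of complementary domains of a fixed point set.
\newblock {\em Proc. Amer. Math. Soc.}, 91(3):503--504, 1984.

\bibitem{FM}
B. Farb and D. Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2012.

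\bibitem{Franks88}
J. Franks.
\newblock Generalizations of the Poincar\'e--Birkhoff theorem.
\newblock {\em Ann. of Math. (2)}, 128(1):139--151, 1988.

\bibitem{Franks92}
J. Franks.
\newblock Geodesics on $S^2$ and periodic points of annulus homeomorphisms.
\newblock {\em Invent. Math.}, 108(2):403--418, 1992.

\bibitem{Franks96}
J. Franks.
\newblock Area preserving homeomorphisms of open surfaces of genus zero.
\newblock {\em New York J. Math.}, 2:1--19, 1996.

\bibitem{FH}
J. Franks and M. Handel.
\newblock Periodic points of Hamiltonian surface diffeomorphisms.
\newblock {\em Geom. Topol.}, 7:713--756, 2003.

\bibitem{Handel}
M. Handel.
\newblock A fixed-point theorem for planar homeomorphisms.
\newblock {\em Topology}, 38(2):235--264, 1999.

\bibitem{HW}
G. H. Hardy and E. M. Wright.
\newblock {\em An introduction to the theory of numbers}.
\newblock Oxford University Press, sixth edition, 2008.

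\bibitem{Jaulent}
O. Jaulent.
\newblock Existence d'un feuilletage positivement transverse \`a un hom\'eomorphisme de surface.
\newblock {\em Ann. Inst. Fourier}, 64(4):1441--1476, 2014.

\bibitem{KLN}
A. Koropecki, P. Le Calvez, and M. Nassiri.
\newblock Prime ends rotation numbers and periodic points.
\newblock {\em Duke Math. J.}, 164(3):403--472, 2015.

\bibitem{LC05}
P. Le Calvez.
\newblock Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 102:1--98, 2005.

\bibitem{LC06}
P. Le Calvez.
\newblock Periodic orbits of Hamiltonian homeomorphisms of surfaces.
\newblock {\em Duke Math. J.}, 133(1):125--184, 2006.

\bibitem{LCT}
P. Le Calvez and F. A. Tal.
\newblock Forcing theory for transverse trajectories of surface homeomorphisms.
\newblock {\em Invent. Math.}, 212(2):619--729, 2018.

\bibitem{LWY}
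H. Liu, J. Wang, and J. Yan.
\newblock The growth of the number of periodic orbits for annulus homeomorphisms and non-contractible closed geodesics on Riemannian or Finsler $\mathbb{R}P^2$.
\newblock arXiv:2211.10913, 2022.

\bibitem{Neumann}
W. D. Neumann.
\newblock Generalizations of the Poincar\'e Birkhoff fixed point theorem.
\newblock {\em Bull. Austral. Math. Soc.}, 17(3):375--389, 1977.

\bibitem{Sauzet}
A. Sauzet.
\newblock {\em Application des d\'ecompositions libres \`a l'\'etude des hom\'eomorphismes de surface}.
\newblock Thesis, Universit\'e Paris 13, 2001.

\end{thebibliography}

\end{document}
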